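# Glassiness of Hard Spheres with Tails of Arbitrary Strength and Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The glassiness of a classical liquid is one minus the condensed fraction of the Bose wave function given by the square root of its Gibbs distribution. It has been calculated for hard spheres and, to first order, for an added square well. Here the tail is treated without perturbation theory, in any dimension, at any temperature and at any density below close packing. For a monotone attractive tail, the glassiness equals one exactly when the tail is not integrable. For the square well it tends to one as the well widens. For a class of repulsive tails containing all forces $r^{-s-1}$ with $s>-1$, it equals one exactly when the potential is unbounded at large distances. In particular, the hard-core Jastrow function with a phonon tail is Bose condensed in two and three dimensions at every density below close packing.

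---

A glass and a liquid have similar static structure and are usually told apart by their dynamics. Schwartz [1] proposed an equilibrium measure of the difference. The square root of the Gibbs distribution is symmetric in the particle positions, so it can be read as a Bose wave function with a condensed fraction $\xi$. The glassiness is

$$\Gamma=1-\xi. \tag{1}$$

Rader and Schwartz [2] evaluated it for hard spheres, using approximate equations of state, and to first order in an attractive square well. They suggested that widening the well must eventually raise the glassiness.

The same wave functions, known as Jastrow functions, have long been used for helium [3]. Reatto [4] proved that they are condensed when the pair potential has finite range. This persists in crystalline and glassy states as long as the fugacity is finite [5,6]. Long-range tails have been treated by approximate methods [7,8] and in special logarithmic cases [9,10]. We know of no proof of condensation for a hard core with a non-integrable tail at arbitrary density, nor of a criterion for its absence. This letter supplies both, and proves the suggestion of [2] about wide wells.

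For overdamped Langevin dynamics with potential energy $W$, the Fokker–Planck operator is similar to a Hamiltonian with ground state $e^{-\beta W/2}$ [1,2]. Only this wave function is needed. We place $N$ spheres of unit diameter on a $d$-dimensional torus of volume $V=L^d$, with torus distance $|x|$. We let $L\to\infty$ with $N/V\to\rho$, where $0<\rho<\rho_{cp}$ and $\rho_{cp}$ is the close-packing density. The energy $W$ is the sum over pairs of

$$\phi(x)=\begin{cases}\infty,&|x|<1,\\ w(|x|)+\psi(x),&|x|\ge1,\end{cases}\qquad \psi(x)=\frac1V\sum_{k\ne0}\hat\psi(k)e^{ik\cdot x}. \tag{2}$$

Here $w$ is bounded, and is set to zero below $r=1$. The long-range repulsion $\hat\psi\ge0$ is radial and non-increasing, with $\int|k|\hat\psi\,dk<\infty$, so that its force vanishes at infinity. Omitting $k=0$ amounts to a neutralizing background.

With $Q_N$ the configurational partition function and $X$ the positions of $N-1$ particles, the condensed fraction is

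$$\xi_N=\frac1{VQ_N}\int dX\,dx\,dy\;e^{-\beta[W(X+x)+W(X+y)]/2}. \tag{3}$$

Let $\xi_-$ and $\xi_+$ be its lower and upper limits. We write $\Gamma<1$ if $\xi_->0$, and $\Gamma=1$ if $\xi_+=0$. The volume of the unit ball is $v$. The letters $c$ and $C$ denote positive constants depending only on $d$ and $\rho$.

Two elementary estimates are used throughout. Call $w$ *short-ranged* if $|w|\le u$ for a non-increasing $u$ that is integrable over $|x|>1$. A ball of radius $r\ge1$ contains at most $(3r)^d$ centers. Integrating over the level sets of $u$ gives, for every hard-sphere configuration $X$ and every point $y$,

$$\sum_{x\in X}\bigl|w(|y-x|)\bigr|\le B\equiv3^d\Big(u(1)+\frac1v\int_{|x|>1}u\,dx\Big). \tag{4}$$

Next, let $h=2\pi/L$. To each wave vector $k\neq0$ attach the ball of radius $h/4$ centered at $k-hk/(2|k|)$. Its points $k'$ satisfy $|k|/4\le|k'|\le|k|$, and no point lies in more than $2^d$ such balls. For $j=0,1$, monotonicity bounds $V^{-1}|k|^j\hat\psi(k)$ by $C$ times the integral of $|k'|^j\hat\psi(k')$ over the ball. Thus $\Lambda=\sup_LV^{-1}\sum|k|\hat\psi(k)$ is finite, and the largest term of this sum tends to zero as $L\to\infty$. Using Parseval's identity for the last statement, we get

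$$|\psi|\le G\equiv\psi(0)\le C\!\int\!\hat\psi\,dk,\qquad|\nabla\psi|\le\Lambda,\qquad\frac1V\!\int|\psi(y+z)-\psi(y)|^2dy\le o(1)\,|z|^2. \tag{5}$$

We first rewrite (3) in a way that requires no assumption on the phase. Let $e^{-\beta\mu}=Q_{N+1}/(VQ_N)$ define the excess chemical potential, as in Widom's insertion formula [11]. If $|x-y|\ge1$, the energy in the exponent of (3) equals $W(X+x+y)-(U_1+U_2)/2$. Here $U_1$ and $U_2$ are the interaction energies of $x$ and $y$ with all other particles of $X+x+y$. The region $|x-y|<1$ contributes at most $v/V$, by the arithmetic–geometric mean inequality. Hence

$$\xi_N=e^{-\beta\mu}\big\langle e^{\beta(U_1+U_2)/2}\big\rangle_{N+1}+\theta\,\frac vV,\qquad0\le\theta\le1. \tag{6}$$

This is a finite-volume form of the representation in [1,6]. For hard spheres it gives $\xi_N=e^{-\beta\mu}+O(1/V)$. The explicit formulas of [2] use the excess free energy per particle in place of $\mu$. They should be corrected by adding $\beta P/\rho-1$ to $\beta\mu$, where $P$ is the pressure, as in [6].

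Let $\bar U=\langle U_1\rangle_{N+1}$, which is twice the potential energy per particle. Jensen's inequality gives, for every tail,

$$\xi_N\ge e^{-\beta(\mu-\bar U)}. \tag{7}$$

For a square well we have $-B\le U_i\le0$, and Hoeffding's lemma [12] gives the companion bound

$$\xi_N\le e^{-\beta(\mu-\bar U)+\beta^2B^2/8}+v/V. \tag{8}$$

Formal linearization of $-\beta(\mu-\bar U)$ in $w$ yields $-\frac12\beta\rho^2\int w\,\partial_\rho g_{HS}\,dx$, with $g_{HS}$ the hard-sphere pair distribution. This is the first-order result of [2]. Inequalities (7) and (8) resum it, with a second-order error that is uniform in volume and density.

To prove condensation from (7) we must bound $\mu$. Without a hard core this follows from Jensen's inequality, because $\psi$ has zero mean; see for instance [13]. With a hard core that argument fails, since the available holes might all lie where the long-range potential is high. We instead make holes by repacking a few cells, chosen so that the mean long-range potential still cancels.

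**Theorem 1.** *Let $w$ be short-ranged. For all sufficiently large $L$,*

$$\xi_N\ge c\,e^{-C\beta(B+G)}. \tag{9}$$

*In particular, $\Gamma<1$ if $\int\hat\psi\,dk<\infty$.*

*Proof.* Since $\hat\psi\ge0$, every configuration $Y$ satisfies $\sum_{x,x'\in Y}\psi(x-x')\ge0$. Thus $\bar U\ge-B-G$, and it suffices to show that $\beta\mu\le C+C\beta(B+G)$.

Since $\rho<\rho_{cp}$, there are $\ell_0,\delta>0$ and an integer $K>\rho\ell_0^d$ such that a cube of side $\ell_0$ contains $K$ balls of radius $\delta$, at distance at least one from each other and from the boundary. To obtain them, dilate a denser packing slightly and discard a boundary layer. We call these balls sites.

Let $n_*$ be the largest number of centers in a cube of side $2\ell_0$. Fix an integer $M$ with $M(K-\rho\ell_0^d)>n_*+1$, and put $q=MK$. Tile the torus by $m$ cubic cells of side $\ell\ge\ell_0$, with $m$ divisible by $M$ and $\ell\to\ell_0$ as $L\to\infty$. Give each cell its $K$ sites. For large $L$,

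$$MN/m+n_*\le q-1. \tag{10}$$

There are then at least $N+1$ sites, so $Q_N$ and $Q_{N+1}$ are positive.

Draw $Y$ from the $N$-particle Gibbs distribution and modify it as follows.

1. Translate the tiling by a uniformly random vector.
2. Sort the cells by occupation number. Split the list into $M$ consecutive groups of equal size, and pick one cell uniformly from each group.
3. Remove the $n$ particles in the picked cells, together with $q-1-n$ other particles chosen uniformly. Call the removed set $R$.
4. Put one particle uniformly in each of the $q$ sites of the picked cells. Call this set $S$.

Each cell is picked with probability $M/m$. The occupation of any cell in a group is at most the mean occupation of the next group, and in the last group it is at most $n_*$. Hence $n\le MN/m+n_*\le q-1$, and step 3 is always possible. The result $Y'=Y-R+S$ is a hard-sphere configuration of $N+1$ particles. Put $\delta W=W(Y')-W(Y)$.

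We first bound $\mathbb E\,e^{-\beta\delta W}$, with the translation held fixed. We integrate over unordered configurations, for which the partition function is $Z_N=Q_N/N!$. There are at most $m^M$ sets of $M$ cells, and each is picked with probability at most $(M/m)^M$. Given the cells, a particular $R$ with $j=q-1-n$ particles outside them has probability at most $j!/(N-q)^j$. Write $Y=X+R$. Since $W(Y')$ does not depend on $R$, integration over $R$ gives a factor of at most

$$\sum_{n=0}^{q-1}\frac{(M\ell^d)^n}{n!}\Big(\frac V{N-q}\Big)^{q-1-n}\le C.$$

The set $S$ has density $(v\delta^d)^{-q}$. It can be recovered from $X+S$ as the set of particles in the picked cells, so the remaining integral of $e^{-\beta W(X+S)}$ is at most $Z_{N+1}$. Therefore

$$\mathbb E\,e^{-\beta\delta W}\le C\,Z_{N+1}/Z_N\le C'e^{-\beta\mu}. \tag{11}$$

We next bound $\mathbb E\,\delta W$. Let $\Phi(y)=\sum_{x\in Y}\psi(y-x)$, with the self-term included when $y\in Y$. Using (4) for $w$ and expanding the quadratic form of $\psi$, we get

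$$\delta W\le2qB+2q^2G+\sum_{y\in S}\Phi(y)-\sum_{x\in R}\Phi(x). \tag{12}$$

Fix $Y$. All cells are picked with the same probability and the translation is uniform. The mean of the sum over $S$ is therefore $q$ times the spatial average of $\Phi$, which is zero.

Now fix the translation as well, and let $\alpha=(q-1-n)/(N-n)\le q/N$. A particle $x$ is removed with probability $\pi-e_x$, where

$$\pi=\frac Mm+\mathbb E\alpha,\qquad e_x=\mathbb E[\alpha;\ \text{the cell of }x\text{ is picked}]\in\Big[0,\frac{qM}{Nm}\Big].$$

The number $\pi$ does not depend on $x$. Since $\sum_{x\in Y}\Phi(x)\ge0$ and $\Phi\le NG$, (10) gives

$$\mathbb E\sum_{x\in R}\Phi(x)\ge-qG\,MN/m\ge-q^2G.$$

Thus $\mathbb E\,\delta W\le2qB+3q^2G$. Jensen's inequality in (11) now gives the required bound on $\mu$. ∎

The theorem bears on liquid $^4$He. Reatto and Chester [7] showed that zero-point phonons add to the Penrose–Onsager hard-sphere function [3] a tail with $\hat\psi\propto1/k$ at small $k$. This tail decays as $r^{-2}$ in three dimensions, so finite-range results do not apply to it. With the cutoff form $\hat\psi\propto e^{-k/k_c}/k$, Theorem 1 proves condensation in $d=2$ and $d=3$, for any amplitude and at every density below close packing.

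The condition in Theorem 1 cannot be weakened. If the potential is unbounded, a condensed particle sees many widely separated levels of $\Phi$, each filling a positive fraction of the volume. There is not enough room for all of them.

**Theorem 2.** *If $w$ is short-ranged and $\int\hat\psi\,dk=\infty$, then $\Gamma=1$.*

*Proof.* Suppose that $\xi_N\ge4b>0$ along a subsequence. Given $N-1$ particles $X$, let $f(x)/V$ be the conditional density of the remaining particle. Denoting spatial averages by a bar, we have $\bar f=1$ and $\xi_N=\mathbb E\big(\overline{\sqrt f}\,\big)^2\le\mathbb E\,\overline{\sqrt f}$.

The region $f<b^2$ contributes at most $b$ to $\overline{\sqrt f}$, and so does the region $f>b^{-2}$. On the rest, $\sqrt f\le1/b$. The set $\{b^2\le f\le b^{-2}\}$ therefore has mean volume at least $2b^2V$. Let $A(X)$ be this set if its volume is at least $b^2V$, and let it be empty otherwise. Then $\mathbb E|A|\ge b^2V$.

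Put $D(z)=\psi(0)-\psi(z)$ and $t=2B+4\beta^{-1}\ln(1/b)$, and define $\Phi$ from $Y$ as before. If $x\in Y$ and both $x$ and $y$ lie in $A(Y-x)$, then $b^4\le f(x)/f(y)\le b^{-4}$. Together with (4), this gives

$$|\Phi(x)-\Phi(y)-D(y-x)|\le t. \tag{13}$$

By Fatou's lemma,

$$\liminf_L D(z)\ge D_\infty(z)\equiv(2\pi)^{-d}\int\hat\psi(k)(1-\cos k\cdot z)\,dk.$$

The function $D_\infty$ is unbounded, because its average over a Gaussian of growing width tends to $(2\pi)^{-d}\int\hat\psi\,dk=\infty$. Fix an integer $p$. Take $z_1=0$ and choose $z_2,\dots,z_p$ successively so that

$$D_\infty(z_j)>3\Lambda(r_{j-1}+2)+4t+1,\qquad r_j=\max_{i\le j}|z_i|.$$

Let $\nu$ be the law of $z_i-z_{i'}+\zeta-\zeta'$. The four random elements are independent, with $i,i'$ uniform in $\{1,\dots,p\}$ and $\zeta,\zeta'$ uniform in the unit ball. The part of $\nu$ with $i=i'$ has mass $1/p$. Let $\nu_j$ be the density of the part with $i\ne i'$ and $\max(i,i')=j$. Its mass is at most $2/p$. A unit ball holds at most $3^d$ centers, so

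$$\sum_{x\in Y}\nu_j(y-x)\le\frac{2\cdot3^d}{vp}\quad\text{for all }y. \tag{14}$$

For large $L$, the bound $|\nabla D|\le\Lambda$ shows that on the support of $\nu_j$

$$2\Lambda(r_{j-1}+2)+4t+1<D\le2\Lambda(r_j+1).$$

Values of $D$ belonging to different $j$ thus differ by more than $4t+1$.

We estimate in two ways the quantity

$$J=\mathbb E\,\frac1N\sum_{x\in Y}\int\nu(dz)\,\mathbf 1\{x,\,x+z\in A(Y-x)\}.$$

The law $\nu$ is that of a difference of two independent, identically distributed vectors. The Cauchy–Schwarz inequality therefore gives $\int\nu(dz)\,|A\cap(A-z)|\ge|A|^2/V$. Since $f\ge b^2$ on $A$,

$$J\ge b^2\,\mathbb E(|A|/V)^2\ge b^6.$$

For the upper bound, fix $Y$ and $y$. Call $j$ active if some $x_j\in Y$ satisfies $\nu_j(y-x_j)>0$ and $x_j,y\in A(Y-x_j)$. For distinct active $j$ and $j'$, (13) gives

$$|\Phi(x_j)-\Phi(x_{j'})|>2t+1.$$

If $y'$ belongs to both $A(Y-x_j)$ and $A(Y-x_{j'})$, a second use of (13) gives $|D(y'-x_j)-D(y'-x_{j'})|>1$. Now $|x_j-x_{j'}|\le4r_p+4$. By (5) and Chebyshev's inequality, such points $y'$ fill a volume $o(V)$, uniformly in $Y$ and $y$.

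The sets $A(Y-x_j)$ thus have volume at least $b^2V$ each, and pairwise intersections of volume $o(V)$. For large $L$, at most $2/b^2$ indices can be active. Integrating (14) over $y$, we obtain

$$b^6\le J\le\frac1p+\frac VN\,\frac{4\cdot3^d}{vb^2p}.$$

This is false for large $p$. ∎

As an example, take a repulsive force proportional to $r^{-s-1}$ with $s>-1$. Up to an additive constant, its potential is proportional to $\int_0^\infty\tau^{s/2-1}e^{-\tau r^2}d\tau$. The part $\tau>1$ is a short-ranged $w$. The part $\tau<1$ gives

$$\hat\psi(k)\propto\int_0^1\tau^{(s-d)/2-1}e^{-k^2/4\tau}d\tau,\qquad\int|k|^j\hat\psi\,dk\propto\int_0^1\tau^{(s+j)/2-1}d\tau.$$

Hence $\Gamma<1$ if and only if $s>0$. Charged hard spheres have $\Gamma<1$ for $d\ge3$ and $\Gamma=1$ for $d=2$. The phonon tail destroys the condensate in $d=1$.

A related property, the absence of number rigidity, was proved for point particles by Dereudre and Vasseur [14] for $d-1<s<d$, and by Thoma [15] for the Coulomb gas in $d\ge3$. Both works move particles over large distances, and [15] also compares a move with its reverse, as we do next. Neither treats hard cores or the condensed fraction.

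We now turn to attraction, where the threshold is different. A condensate means that many single particles can be moved far away at bounded cost. With a wide attractive tail, making many such moves together would release more energy than equilibrium permits.

**Theorem 3.** *Let $\psi=0$ and $w=-u$, where $u\ge0$ is non-increasing on $[1,\infty)$ and tends to zero. Put $a=\beta\int_{|x|>1}u\,dx$. If $a=\infty$, then $\Gamma=1$. If $0<a<\infty$, then*

$$c\,e^{-C(a+\beta u(1))}\le\xi_-\le\xi_+\le C\,\frac{\beta u(1)+\ln(2+a)}a. \tag{15}$$

*Proof.* The lower bound is Theorem 1. For the rest, suppose that $\xi_N\to\xi>0$ along a subsequence.

Let $\Delta(x,y)$ be the change of energy when the particle $x\in Y$ is moved to $y$. Draw $Y$ from the Gibbs distribution, and choose $x\in Y$ and $y$ uniformly. Then $\xi_N=\mathbb E\,e^{-\beta\Delta/2}$. The integrand of (3) is symmetric in $x$ and $y$, so the event $\Delta\ge0$ carries at least half of this expectation. Thus $\xi_N\le2\,\mathbb P(\Delta\le t)+2e^{-\beta t/2}$. Choosing $t$ by $e^{-\beta t/2}=\xi/4$, we get

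$$\liminf_L\mathbb P(\Delta\le t)\ge\xi/4. \tag{16}$$

Fix $\ell\ge1$ and an integer $m\ge1$. Let $\Omega$ and $\Omega'$ be cubes of side $\ell$ at distance at least $\sqrt L$. Each contains at most $\kappa\ell^d$ centers, where $\kappa=4^d/v$.

Let $\Delta_m$ be the change of energy when distinct particles $x_1,\dots,x_m\in\Omega$ are moved together to $y_1,\dots,y_m\in\Omega'$. Exchanging the roles of the old and new positions in the Gibbs integral gives

$$\Big\langle\sum_{x_1,\dots,x_m}\int_{\Omega'^m}e^{-\beta\Delta_m}\,dy_1\cdots dy_m\Big\rangle\le(\kappa\ell^{2d})^m. \tag{17}$$

Indeed, after the exchange the old positions range over a volume of at most $\ell^{dm}$, and there are at most $(\kappa\ell^d)^m$ ways to select the particles in $\Omega'$.

Call a pair $(x,y)\in(Y\cap\Omega)\times\Omega'$ cheap if $\Delta(x,y)\le t$. Let $I$ be the measure of the cheap pairs, summed over $x$ and integrated over $y$. Choose $m$ cheap pairs successively, with distinct $x_i$ and with $|y_i-y_j|\ge1$. Each choice excludes measure at most $\kappa'\ell^d$, where $\kappa'=1+4^d$. These sequences therefore have measure at least $(I-\kappa'm\ell^d)_+^m$. For each of them the joint move creates no overlap, and

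$$\Delta_m=\sum_i\Delta(x_i,y_i)+\sum_{i\ne j}u(|x_i-y_j|)-\sum_{i<j}\big[u(|x_i-x_j|)+u(|y_i-y_j|)\big]. \tag{18}$$

To bound the last sum, let $1\le r\le\ell$. A cube of side $\ell$ can be cut into at most $(2\sqrt d\,\ell/r)^d$ subcubes of diameter less than $r$. By the Cauchy–Schwarz inequality, any $m$ points in it form at least $m^2(r/(2\sqrt d\,\ell))^d-m$ ordered pairs of distinct points closer than $r$.

Apply this with $r$ equal to the smaller of $\ell$ and the radius of the level set $\{u>h\}$, and integrate over $0<h<u(1)$. The result is

$$\beta\sum_{i\ne j}u(|x_i-x_j|)\ge m\,[c_d\gamma a_\ell-\beta u(1)],$$

where

$$\gamma=\frac m{\ell^d},\qquad a_\ell=\beta\int_{1<|x|<\ell}u\,dx,\qquad c_d=\frac1{v(2\sqrt d)^d}.$$

The same bound holds for the $y_i$. Hence (18) gives $\beta\Delta_m\le-mg$, with

$$g=c_d\gamma a_\ell-\beta u(1)-\beta t-\beta m\,u(\sqrt L).$$

Restrict (17) to the sequences just constructed. Jensen's inequality then yields

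$$\langle I\rangle\le\ell^{2d}\,(\kappa'\gamma+\kappa e^{-g}).$$

Average over independent uniform positions of the two cubes. The left side becomes $(N/V)\,\ell^{2d}\,\mathbb P(\Delta\le t)$. Cubes closer than $\sqrt L$ contribute $o(1)$, since $I\le\kappa\ell^{2d}$. Letting $L\to\infty$ and using (16), we find

$$\frac{\rho\xi}4\le\kappa'\gamma+\frac{16\kappa}{\xi^2}\,e^{\beta u(1)-c_d\gamma a_\ell}.$$

Finally, let $\ell,m\to\infty$ with $\gamma\to\rho\xi/(8\kappa')$. This gives

$$\frac{c_d\,\rho}{8\kappa'}\,\xi a\le\beta u(1)+\ln\frac{128\kappa}{\rho\xi^3}. \tag{19}$$

If $a=\infty$, this is a contradiction, so $\xi_+=0$. If $a$ is finite, then either $\xi\le1/(2+a)$, or the logarithm in (19) is at most $C+3\ln(2+a)$. In both cases (15) follows. ∎

For the square well of depth $\epsilon$ and outer radius $\lambda$, put $T^\star=1/(\beta\epsilon)$. Then $a=v(\lambda^d-1)/T^\star$, and (15) becomes

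$$c\,e^{-C\lambda^d/T^\star}\le\xi_-\le\xi_+\le C\,\frac{1+T^\star\ln(2+a)}{\lambda^d-1}. \tag{20}$$

At every fixed temperature and density the glassiness tends to one as $\lambda\to\infty$. The hard-sphere glassiness is less than one by Theorem 1. A sufficiently wide well therefore raises the glassiness, however shallow it is.

In summary, we have determined when the glassiness of hard spheres with a tail equals one, at all temperatures and all densities below close packing. A monotone attraction gives $\Gamma=1$ exactly when it is not integrable. A repulsion of the form (2) gives $\Gamma=1$ exactly when $\int\hat\psi\,dk=\infty$. For power laws $r^{-s}$, the glassiness is less than one precisely when $s>d$ in the attractive case, and precisely when $s>0$ in the repulsive case with $s>-1$. Within these classes, whether $\Gamma=1$ depends only on the tail, and no freezing transition in density or temperature can change the answer.

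The two bounds in (20) do not match, so the rate at which $\Gamma$ approaches one remains open. We have also not addressed the second suggestion of [2], which concerns increasing the density at fixed $\lambda$.

**References**

[1] M. Schwartz, Bose-Einstein condensation and the glassy state, arXiv:cond-mat/0407117.

[2] Z. Rader and M. Schwartz, Glassiness in simple liquids, arXiv:0710.3029.

[3] O. Penrose and L. Onsager, Phys. Rev. 104 (1956) 576.

[4] L. Reatto, Phys. Rev. 183 (1969) 334.

[5] G. V. Chester, Phys. Rev. A 2 (1970) 256.

[6] G. Biroli, C. Chamon and F. Zamponi, Theory of the superglass phase, arXiv:0807.2458.

[7] L. Reatto and G. V. Chester, Phys. Rev. 155 (1967) 88.

[8] W. P. Francis, G. V. Chester and L. Reatto, Phys. Rev. A 1 (1970) 86.

[9] A. Lenard, J. Math. Phys. 5 (1964) 930.

[10] S. M. Girvin and A. H. MacDonald, Phys. Rev. Lett. 58 (1987) 1252.

[11] B. Widom, J. Chem. Phys. 39 (1963) 2808.

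[12] W. Hoeffding, J. Amer. Statist. Assoc. 58 (1963) 13.

[13] S. Chatterjee, Rigidity of the three-dimensional hierarchical Coulomb gas, arXiv:1708.01965.

[14] D. Dereudre and T. Vasseur, Number-rigidity and β-circular Riesz gas, arXiv:2104.09408.

[15] E. Thoma, Non-rigidity properties of the Coulomb gas, arXiv:2303.11486.
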